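\documentclass[reqno,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\pb}[1]{\left\{#1\right\}}
\newcommand{\diff}{{\rm d}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\ov}{\overline}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Der}{Der}
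\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Algebraic Entropy of Integrable Maps]{Algebraic Entropy of Non-Commutative Integrable Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a rational Poisson map which is integrable, in the sense of Liouville or in the non-commutative sense, has zero algebraic entropy. This establishes the necessity of the integrability criterion of Bellon and Viallet in every dimension, with no hypothesis on the level sets of the invariants. The degrees of the iterates grow at most quadratically, and on projective space their growth is bounded, linear or quadratic, as it is for surfaces. The reason is an algebraic form of the discrete Liouville theorem: an iterate of the map is birationally a translation on a family of torsors under commutative algebraic groups. Our starting point is the action bundle of Fernandes, Laurent-Gengoux and Vanhaecke, which is defined over the field of invariants even when the action variables are transcendental. The same method gives polynomial bounds for the heights of orbits and for the number of images under an integrable correspondence.
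\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A rational map can be called integrable for two quite different reasons. The first is geometric: the map preserves a Poisson structure and has enough invariants \cite{Maeda,BRST,Veselov1}. The second is a matter of growth: the degrees of its iterates increase slowly \cite{Arnold,Veselov2,FalquiViallet,BV}. The purpose of this paper is to show that the first property implies the second.

Let $(M,\Pi)$ be an $n$-dimensional complex variety with a rational Poisson structure and let $g:M\rat M$ be a dominant rational Poisson map. We call $g$ a \textbf{non-commutative integrable map} (NCI map) if it has rational invariants $f_1,\dots,f_s$ whose general level sets are isotropic, in the sense that
\begin{equation}\label{eq:isotropic}
  \Ker\diff f_1\cap\dots\cap\Ker\diff f_s\subset\Span(X_{f_1},\dots,X_{f_s})
\end{equation}
at a general point of $M$. The main example is a \textbf{Liouville integrable map}, for which $\Pi$ has rank $2r$ and there are $s=n-r$ independent invariants, pairwise in involution; see \cite[Sect.~4.1]{BMMT}.

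We may suppose that $M$ is smooth and projective, with hyperplane class $H$. The \textbf{degree} of $g$ is $\deg(g):=g^*H\cdot H^{n-1}$. For $M=\bbP^n$ it is the degree of the coprime homogeneous polynomials which define $g$. The \textbf{algebraic entropy} of $g$ is
$$
  \lim_{k\to\infty}\frac1k\log\deg(g^k)\;.
$$
Bellon, Hietarinta and Viallet \cite{HV,BV} proposed its vanishing as a criterion for integrability, and it has become a standard test for discrete systems. Rejecting a map on the strength of this test presupposes the conjecture that integrable maps have zero algebraic entropy.

The conjecture is known when the level sets are curves, by Bellon \cite{Bellon}. For birational maps of surfaces, Gizatullin \cite{Gizatullin} and Diller--Favre \cite{DF} showed that subexponential degree growth is bounded, linear or quadratic. It is also well understood that the growth is at most quadratic when the level sets are open subsets of abelian varieties on which the map acts by translations, as happens for many maps with a Lax pair. The product formula of Dinh--Nguy\^en \cite{DN} reduces the entropy to that of the map induced on a general level set, without saying what the latter is. Casale--Roques \cite{CR} found necessary conditions for integrability of another kind, in terms of difference Galois groups. To our knowledge, the conjecture has remained open for level sets of dimension at least two.

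The difficulty is that the discrete Liouville theorem \cite{Maeda,Veselov1} concerns compact real level sets, whereas degrees are measured on complex ones. There the Hamiltonian flows are in general incomplete, and the level sets need not be birational to groups (see Section \ref{par:not_groups}). For the same reason, the recent theorems on the topological entropy of real-analytic integrable flows \cite{ChenJiang,LLZ} give no information on degrees. Our main result is the following.

\begin{thm}[Degree growth of integrable maps]\label{thm:main}
  Every NCI map $g$, in particular every Liouville integrable rational map, is birational and has zero algebraic entropy. More precisely:
  \begin{enumerate}
    \item[(1)] Either $\deg(g^k)\asymp k^2$ or $\deg(g^k)=O(k)$;
    \item[(2)] If every rational map from $M$ to an abelian variety is constant, for instance if $M=\bbP^n$, then $\deg(g^k)\asymp k^d$ with $d\in\{0,1,2\}$.
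  \end{enumerate}
\end{thm}

The exponent $2$ is optimal and does not depend on the dimension. The test thus becomes sharper than had been proposed: cubic growth, which has been observed for some four-dimensional maps with two invariants \cite{JV,GJTV}, already rules out integrability in the above sense.

The paper is organized as follows.

Section \ref{sec:maps} sets up the definitions over the function field of $M$. We also recall a broader notion of integrability, due to Bogoyavlenskij, in which commuting vector fields take the place of the Poisson structure. Theorem \ref{thm:main} holds for this notion too.

In Section \ref{sec:action} we use the \textbf{action bundle}, which Fernandes, Laurent-Gengoux and Vanhaecke \cite{FLV} introduced in order to study global action-angle variables on real Poisson manifolds. Their idea is that the commuting vector fields along the fibers of an NCI system come from a canonical vector bundle on the base, which exists whether or not action variables do. Since it is built by linear algebra, it makes sense over the field of all invariants of $g$. It provides the level sets with a rational frame which is preserved by $g$ (Proposition \ref{prp:action}).

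Section \ref{sec:angle} is concerned with \textbf{angle variables}. The forms dual to this frame are closed, so they can be integrated to a map with values in a commutative algebraic group, on which $g$ acts by a translation. We deduce that the closure of a general orbit of a suitable iterate is birational to an algebraic group, whose Lie algebra is the fiber of the action bundle (Theorem \ref{thm:angle} and Corollary \ref{cor:lie}). The same argument shows that an integrable correspondence has polynomial growth in the sense of Veselov (Theorem \ref{thm:corr}).

In Section \ref{sec:degrees} we interpret $\deg(g^k)$ as the height of a point on this group and prove Theorem~\ref{thm:main}. The three growth rates are read off from the group and the translation (Theorem \ref{thm:growth}). In particular, an integrable map of $\bbP^n$ whose growth is slower than quadratic has an iterate which is linearized by an algebraic change of variables. We also show that integrable maps pass Halburd's Diophantine test (Theorem \ref{thm:arith}).

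Section \ref{sec:examples} contains examples. They show that all three rates occur, that the hypotheses cannot be dropped, and that zero entropy does not imply integrability.

\bigskip

\begin{center}
{\bf Conventions}
\end{center}

The ground field $\kk$ is $\bbC$ or $\ov\bbQ$. Varieties are irreducible unless stated otherwise. The variety $M$ is smooth and projective of dimension $n\geqs1$, and $F:=\kk(M)$. Functions, vector fields and forms on $M$ are rational, so that a vector field is a $\kk$-derivation of $F$. For a subfield $K\supset\kk$ of $F$, we write $\Der_K(F)$ for the vector fields which annihilate $K$ and $\Omega_{F/K}$ for the dual space. As in \cite{FLV}, $X_f=\pb{\cdot\,,f}$ and $\Pi^\sharp(\diff f)=-X_f$. We write $\gamma:=g^*:F\to F$. Commutative groups are written additively. The notation $a_k\asymp b_k$ means that $a_k/b_k$ stays between two positive constants for $k\geqs1$.

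\section{Integrable rational maps}\label{sec:maps}

\subsection{NCI maps}

Let $g:M\rat M$ be a dominant rational map. A function $f$ is \textbf{invariant} if $\gamma f=f$, and a vector field $X$ is \textbf{invariant} if $X\circ\gamma=\gamma\circ X$. When $F$ carries a Poisson bracket, $g$ is a Poisson map if $\gamma\pb{u,v}=\pb{\gamma u,\gamma v}$ for all $u,v\in F$. In this language, condition \eqref{eq:isotropic} reads as follows.

\begin{defn}\label{def:NCI}
  A dominant rational Poisson map of $(M,\Pi)$ is an \textbf{NCI map} if it has invariants $f_1,\dots,f_s$ such that every vector field which annihilates $f_1,\dots,f_s$ is an $F$-linear combination of $X_{f_1},\dots,X_{f_s}$.
\end{defn}

\begin{example}
Suppose that $\Pi$ has rank $2r$ and that $f_1,\dots,f_{n-r}$ are independent invariants in involution. Their Hamiltonian vector fields are tangent to the level sets, which have dimension $r$. They span a space of dimension at least $(n-r)-(n-2r)=r$. Hence Liouville integrable maps are NCI maps.
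\end{example}

\begin{example}
Let $(f_1,\dots,f_s)$ be an NCI system of rank $r=n-s$ in the sense of \cite{LMV,FLV}, made of rational functions. Then $X_{f_1},\dots,X_{f_r}$ span the tangent spaces of the general level sets. Every dominant Poisson map which preserves $f_1,\dots,f_s$ is therefore an NCI map.
\end{example}

The following is the version for maps of the notion introduced in \cite{Bogo}.

\begin{defn}\label{def:broad}
  A dominant rational map $g:M\rat M$ is \textbf{broadly integrable} if there are algebraically independent invariants $f_1,\dots,f_s$ and invariant vector fields $X_1,\dots,X_r$, with $r+s=n$, such that:
  \begin{enumerate}
    \item[(1)] $X_1,\dots,X_r$ are linearly independent over $F$;
    \item[(2)] $X_i(f_j)=0$ and $[X_i,X_l]=0$ for all $i,j,l$.
  \end{enumerate}
\end{defn}

\subsection{The field of invariants}

It will be essential to use all invariants of $g$, and not only the given ones. Let $K_0\subset F$ be the field of invariants and let $K$ be its algebraic closure in $F$.

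\begin{lemma}\label{lma:K}
  The field $K$ consists of the functions which are invariant under some iterate of $g$. There is an $N\geqs1$ such that $K$ is the field of invariants of $g^N$.
\end{lemma}
\begin{proof}
If $\gamma^mu=u$, then $u$ is a root of $\prod_{j=0}^{m-1}(T-\gamma^ju)$, whose coefficients are invariant, so $u\in K$. Conversely, $K$ is a finite extension of $K_0$, because $F$ is finitely generated. It is mapped into itself by $\gamma$. Thus $\gamma$ restricts to a $K_0$-automorphism of $K$, which has finite order $N$.
\end{proof}

In particular, $g$ and its iterates have the same field $K$. Choose a variety $B$ with function field $K$. We call the resulting map $\phi:M\rat B$ the \textbf{momentum map} of $g$. Since $K$ is algebraically closed in $F$, the generic fiber of $\phi$ is a geometrically integral variety over $K$ with function field $F$. By a \textbf{model} of the generic fiber we mean any $K$-variety with this function field. Notice that $\Der_K(F)=\Der_{K_0}(F)$.

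\section{The action bundle}\label{sec:action}

\subsection{Action vector fields}

Let $g$ be an NCI map. The bracket of two invariants is an invariant, so $\Pi$ restricts to a Poisson structure $\pi$ on $K_0$. Consider the $K_0$-linear maps
$$
  \pi^\sharp:\Omega_{K_0/\kk}\to\Der_\kk(K_0)\;,\qquad
  \Pi^\sharp\circ\phi^*:\Omega_{K_0/\kk}\to\Der_\kk(F)\;,
$$
where $\phi^*$ is induced by the inclusion $K_0\subset F$. The restriction of $\Pi^\sharp(\phi^*e)$ to $K_0$ is $\pi^\sharp(e)$. Following \cite[Sect.~3.1]{FLV}, we set
$$
  E:=\Ker\pi^\sharp/\Ker(\Pi^\sharp\circ\phi^*)\;.
$$
This vector space over $K_0$ is the generic fiber of the \textbf{action bundle}. To $e\in E$ corresponds the \textbf{action vector field} $X_e:=\Pi^\sharp(\phi^*e)$, which belongs to $\Der_{K_0}(F)$. The map $e\mapsto X_e$ is injective by construction.

The next proposition is the counterpart of \cite[Prop.~3.1 and Lemma 3.2]{FLV}. The proofs there use local Casimir functions of $\pi$, which we do not have (see Section \ref{par:transcendental}).

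\begin{prop}\label{prp:action}
  Let $g$ be an NCI map.
  \begin{enumerate}
    \item[(1)] The action vector fields are invariant;
    \item[(2)] They commute with each other;
    \item[(3)] The action vector fields of a basis of $E$ form an $F$-basis of $\Der_{K_0}(F)$.
  \end{enumerate}
  In particular, $g$ is broadly integrable.
\end{prop}
\begin{proof}
An action vector field is a sum of terms $u\pb{v,\cdot}$ with $u,v\in K_0$. Each of these commutes with $\gamma$, which proves (1).

For (2) we use the Koszul bracket of $1$-forms,
$$
  [e,e']_\pi=L_{\pi^\sharp(e)}e'-L_{\pi^\sharp(e')}e-\diff(\pi(e,e'))\;,
$$
which vanishes when $e,e'\in\Ker\pi^\sharp$. This bracket is determined by $[\diff u,\diff v]_\pi=\diff\pb{u,v}$ and the Leibniz rule, so $\phi^*$ preserves Koszul brackets. Also, $\Pi^\sharp$ is a morphism of Lie algebras. Therefore $[X_e,X_{e'}]=\Pi^\sharp(\phi^*[e,e']_\pi)=0$.

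To prove (3), let $X\in\Der_{K_0}(F)$. It annihilates $f_1,\dots,f_s$, so by Definition \ref{def:NCI} it equals $\Pi^\sharp(\eta)$ for some $\eta\in F\otimes_{K_0}\Omega_{K_0/\kk}$. The vanishing of $X$ on $K_0$ means that $\eta$ lies in the kernel of $1\otimes\pi^\sharp$, which is $F\otimes_{K_0}\Ker\pi^\sharp$. Hence the action vector fields span $\Der_{K_0}(F)$. Choose $e_1,\dots,e_r$ such that the $X_{e_i}$ form a basis, and write $X_e=\sum u_iX_{e_i}$ for a given $e\in E$. By (1), the vector field $\sum(\gamma u_i-u_i)X_{e_i}$ vanishes on $\gamma(F)$. It is zero, because $F$ is algebraic over $\gamma(F)$. So $u_i\in K_0$, and $e_1,\dots,e_r$ is a basis of $E$.

The conditions of Definition \ref{def:broad} are now satisfied by a transcendence basis of $K_0$ and the vector fields $X_{e_1},\dots,X_{e_r}$.
\end{proof}

\subsection{The dual forms}

Angle variables are primitives of the forms which are dual to the action vector fields. The following lemma records all that we need about these forms.

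\begin{lemma}\label{lma:forms}
  Let $g$ be broadly integrable and let $N$ be as in Lemma \ref{lma:K}. Then $\Omega_{F/K}$ is spanned over $F$ by closed forms $\alpha_1,\dots,\alpha_r$ which are fixed by $\gamma^N$.
\end{lemma}
\begin{proof}
Put $K_1:=\kk(f_1,\dots,f_s)\subset K$. The vector fields $X_1,\dots,X_r$ form a basis of $\Der_{K_1}(F)$. Let $\alpha_1,\dots,\alpha_r$ be the dual basis of $\Omega_{F/K_1}$. These forms are closed, since the $X_i$ commute. The invariance of $X_l$ gives $(\gamma\alpha_i)(X_l)=\gamma(\alpha_i(X_l))=\delta_{il}$, so that $\gamma\alpha_i=\alpha_i$. Their images under the surjection $\Omega_{F/K_1}\to\Omega_{F/K}$ have the required properties.
\end{proof}

\section{Angle variables}\label{sec:angle}

\subsection{Closed forms and algebraic groups}

Closed algebraic $1$-forms can be integrated by means of a generalized Albanese map. This is classical (see \cite{FW}), and we include a short derivation of it. Item (2) below is what makes the construction compatible with the dynamics.

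\begin{prop}\label{prp:albanese}
  Let $\bbK$ be an algebraically closed field of characteristic zero. Let $V$ be a smooth affine variety over $\bbK$, possibly disconnected, and let $\alpha_1,\dots,\alpha_r$ be closed regular $1$-forms on $V$. There exist a connected commutative algebraic group $A$, translation-invariant $1$-forms $\omega_1,\dots,\omega_r$ on $A$ and a morphism $a:V\to A$ such that:
  \begin{enumerate}
    \item[(1)] $a^*\omega_i=\alpha_i$ for all $i$;
    \item[(2)] If $W$ is a smooth connected variety and $u:W\to A$ is a morphism with $u^*\omega_i=0$ for all $i$, then $u$ is constant.
  \end{enumerate}
  If the $\alpha_i$ span the cotangent space at a general point of a component of $V$, then $a$ is generically finite from this component onto its image.
\end{prop}
\begin{proof}
We first achieve (1). By taking a product of groups, with one factor for each form and each component, we reduce to one form $\alpha$ on a connected variety $V$. By the Lefschetz principle we may assume that $\bbK=\bbC$.

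The quasi-Albanese map \cite{Iitaka} is a morphism $a_0:V\to A_0$ which induces an isomorphism on $H^1(\cdot\,,\bbC)$, where $A_0$ is an extension of an abelian variety $J_0$ by a torus $T$. Let $J_0^\natural$ be the universal vector extension of $J_0$. Taking cohomology classes identifies its invariant $1$-forms with $H^1(J_0^\natural,\bbC)=H^1(J_0,\bbC)$, see \cite{MM}. It also identifies the invariant $1$-forms on $T$ with $H^1(T,\bbC)$. The group $A_1:=A_0\times_{J_0}J_0^\natural$ is an extension of $J_0^\natural$ by $T$, so by the five lemma its invariant $1$-forms are identified with $H^1(A_1,\bbC)$.

The projection $A_1\to A_0$ is a torsor under a vector group. It is thus a homotopy equivalence, and $a_0$ lifts to a morphism $a_1:V\to A_1$ because $V$ is affine. It follows that there is an invariant form $\omega$ on $A_1$ such that $\alpha-a_1^*\omega$ has zero class in $H^1(V,\bbC)$. By the algebraic de Rham theorem \cite{Grothendieck}, this difference equals $\diff v$ for a regular function $v$ on $V$. Then $\alpha$ is the pullback of an invariant form by $(a_1,v):V\to A_1\times\bbG_a$.

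Suppose now that $(A,\omega_i,a)$ satisfies (1). Consider the connected algebraic subgroups of $A$ on which all $\omega_i$ vanish. The sum of two of them is again one of them, so there is a largest one. The $\omega_i$ descend to the quotient of $A$ by this subgroup. After passing to the quotient, (1) still holds, and the $\omega_i$ do not all vanish on any non-zero connected subgroup.

Let $u$ be as in (2) and define $u_m:W^{2m}\to A$ by
$$
  u_m(w_1,\dots,w_{2m}):=\sum_{j=1}^m\big(u(w_{2j-1})-u(w_{2j})\big)\;.
$$
The closures of the images of the $u_m$ form an increasing sequence of irreducible sets. It stabilizes at a connected algebraic subgroup $A'$. An invariant form pulls back under a sum of maps to the sum of its pullbacks, so $u_m^*\omega_i=0$. For large $m$ the map $u_m:W^{2m}\to A'$ is dominant, hence generically submersive, and the $\omega_i$ vanish on $A'$. Thus $A'=0$ and $u$ is constant.

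The last assertion holds because, by (1), the differential of $a$ is injective wherever the $\alpha_i$ span the cotangent space.
\end{proof}

\subsection{The algebraic Liouville theorem}

We can now describe all broadly integrable maps.

\begin{thm}\label{thm:angle}
  For a dominant rational map $g:M\rat M$, the following are equivalent:
  \begin{enumerate}
    \item[(i)] Some iterate of $g$ is broadly integrable;
    \item[(ii)] The generic fiber of the momentum map has a model $Y$ which is a torsor under a connected commutative algebraic group $G$ over $K$, and some iterate $g^N$ fixes $K$ and acts on $Y$ as the translation by a point $\sigma\in G(K)$ whose multiples are Zariski dense in $G$.
  \end{enumerate}
  When these conditions hold, $g$ is birational.
\end{thm}
\begin{proof}
If (ii) holds, then a transcendence basis of $K$ and the fundamental vector fields of a basis of $\Lie(G)$ show that $g^N$ is broadly integrable. Moreover $g^N$ is birational, hence so is $g$.

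Assume (i). Applying Lemmas \ref{lma:K} and \ref{lma:forms} to the broadly integrable iterate, we find $N\geqs1$ such that $K$ is the field of invariants of $g^N$ and $\Omega_{F/K}$ is spanned by closed forms $\alpha_1,\dots,\alpha_r$ fixed by $\gamma^N$. Let $V$ be a smooth affine model of the generic fiber on which these forms are regular. We proceed in four steps.

\smallskip
\emph{Step 1: the angle map.} Proposition \ref{prp:albanese}, applied over $\ov K$, gives a morphism $a':V_{\ov K}\to A'$ which is generically finite onto its image. The map $a'\circ g^N-a'$ is regular on a dense open subset of the connected variety $V_{\ov K}$. It pulls $\omega_i$ back to $\gamma^N\alpha_i-\alpha_i=0$, so it is a constant $c'$.

These data are defined over a finite extension $K'$ of $K$. Let $A$ be the Weil restriction of $A'$ from $K'$ to $K$. It is a connected commutative algebraic group over $K$. Let $a:V\to A$ and $c\in A(K)$ correspond to $a'$ and $c'$. Then
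\begin{equation}\label{eq:translation}
  a\circ g^N=a+c\;.
\end{equation}
Over $K'$, the map $a'$ factors through $a$. Hence $a$ is generically finite onto its image.

\smallskip
\emph{Step 2: its image is a torsor.} Let $S\subset A$ be the Zariski closure of $\bbZ c$, and let $Z$ be the closure of $a(V)$. Since $g^N$ is dominant, \eqref{eq:translation} gives $Z+c=Z$. The stabilizer of $Z$ is closed, so it contains $S$.

On the other hand, the composition $V\to A\to A/S$ is invariant under $g^N$. Every rational function on the closure of its image pulls back to an invariant of $g^N$, that is, to an element of $K$. The image is therefore a single $K$-point. It follows that $Z$ is the whole fiber of $A\to A/S$ over this point, so $Z$ is an $S$-torsor. As $V$ is geometrically integral, so is $Z$, and $S$ is connected.

The map $a:V\to Z$ is dominant and generically finite. Comparing the degrees of the field extensions defined by the two sides of \eqref{eq:translation} shows that $\gamma^N$ is an automorphism of $F$.

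\smallskip
\emph{Step 3: the covering is unramified.} Let $Y\to Z$ be the normalization of $Z$ in $F$. It is a finite morphism, and $Y$ is a model of the generic fiber. By \eqref{eq:translation}, $g^N$ induces an automorphism of $Y$ which covers the translation by $c$. The branch locus of $Y\to Z$ is a proper closed subset of $Z$ which is invariant under this translation, hence under $S$. So it is empty, and $Y\to Z$ is a geometrically connected \'etale covering.

\smallskip
\emph{Step 4: the group.} Choose $y_0\in Y(\ov K)$ and use its image to identify $Z_{\ov K}$ with $S_{\ov K}$. In characteristic zero, a connected \'etale covering of degree $m$ of a connected commutative algebraic group is a quotient of multiplication by $m$. Indeed, over $\bbC$ the fundamental group $\Lambda$ is abelian, and a subgroup of index $m$ contains $m\Lambda$. Thus $Y_{\ov K}$ has the structure of a connected commutative algebraic group $G$, with origin $y_0$, for which $G\to S_{\ov K}$ is an isogeny. The deck transformations are the translations by the kernel. Consequently, the automorphisms of $Y_{\ov K}$ which cover a translation of $Z_{\ov K}$ are exactly the translations of $G$. In particular, $g^N$ is the translation by a point $\sigma$ above $c$. The multiples of $\sigma$ are dense in $G$, since those of $c$ are dense in $S$.

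This description of the group of translations is stable under the Galois group of $\ov K/K$. A Galois element $\delta$ sends the translation by $y\in G$ to the translation by $\delta(y)-\delta(y_0)$. This is a descent datum on the quasi-projective variety $G$, compatible with its group law and with its action on $Y$. Hence $G$ descends to $K$, and $Y$ is a $G$-torsor over $K$. Finally, $\sigma\in G(K)$ because $g^N$ is defined over $K$.
\end{proof}

\begin{cor}\label{cor:lie}
  Every NCI map satisfies condition (ii) of Theorem \ref{thm:angle}, and $e\mapsto X_e$ identifies $K\otimes_{K_0}E$ with $\Lie(G)$.
\end{cor}
\begin{proof}
The first claim follows from Proposition \ref{prp:action}. Expand $X_e$ in the fundamental vector fields of a basis of $\Lie(G)$. All these vector fields are invariant under $g^N$, so the coefficients are invariant too and lie in $K$. The second claim now follows from Proposition \ref{prp:action} (3).
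\end{proof}

\begin{remark}
Over $\bbC$, the kernel of the exponential map of the fibers of $G$ plays the role of the action lattice of \cite{FLV}. The corollary also has a consequence for flows. Suppose that a Liouville integrable system with rational integrals is preserved by a rational Poisson map whose invariants are all algebraic over these integrals. Then the Hamiltonian vector fields of the integrals are action vector fields. Hence the components of the general level sets are birational to commutative algebraic groups on which the flows are linear. One such symmetry thus forces a form of algebraic complete integrability (compare \cite{AMV}).
\end{remark}

\subsection{Correspondences}

Many discrete systems, such as those of Lagrangian origin, are multi-valued. Veselov \cite{Veselov1,Veselov2} related their integrability to the polynomial growth of the number of images of a point. The angle map gives this growth without any compactness assumption.

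A \textbf{correspondence} on $M$ is a closed subset $\Gamma\subset M\times M$ each of whose components is dominant and generically finite over both factors. Vector fields and Poisson structures on $M$ then lift to $\Gamma$ in two ways. We call $\Gamma$ \textbf{broadly integrable} if there are algebraically independent functions $f_1,\dots,f_s$ and vector fields $X_1,\dots,X_{n-s}$, satisfying (1) and (2) of Definition \ref{def:broad}, each of which has the same lift under the two projections. This is the case when the two lifts of a Poisson structure agree and $\Gamma$ preserves the integrals of a Liouville integrable system.

\begin{thm}\label{thm:corr}
  If $\Gamma$ is a broadly integrable correspondence, then the number of distinct images of a generic point under the $k$-th iterate of $\Gamma$ is bounded by a polynomial in $k$.
\end{thm}
\begin{proof}
Let $\bbK$ be an algebraic closure of $\kk(f_1,\dots,f_s)$. Let $V$ be a smooth affine dense open subset of the generic level set over $\bbK$, on which the closed forms $\alpha_i$ dual to the $X_i$ are regular. It may be disconnected. Let $a:V\to A$ be given by Proposition \ref{prp:albanese}.

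The correspondence induced on $V$ has finitely many components $\Gamma_1,\dots,\Gamma_m$, and $\pr_1^*\alpha_i=\pr_2^*\alpha_i$ on each of them. Hence $a\circ\pr_2-a\circ\pr_1$ is a constant $c_j$ on $\Gamma_j$. If $x$ is a generic point of a component of $V$, then so are all its iterated images. After $k$ steps, their values under $a$ are of the form $a(x)+c_{j_1}+\dots+c_{j_k}$, and there are at most $\binom{k+m-1}{m-1}$ such values. Each value is taken at no more than $D$ generic points, where $D$ is the sum of the degrees of $a$ on the components of $V$. So there are at most $D\binom{k+m-1}{m-1}$ images.
\end{proof}

\section{Degree growth}\label{sec:degrees}

Throughout this section, $g$ satisfies condition (ii) of Theorem \ref{thm:angle}, and $Y$, $G$, $\sigma$ and $N$ are as in that condition.

\subsection{Degrees as heights}

The \textbf{height} of a tuple $u=(u_1,\dots,u_m)$ of elements of $F$ is
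$$
  h(u):=\sum_D(D\cdot H^{n-1})\max(0,-\ord_Du_1,\dots,-\ord_Du_m)\;,
$$
where $D$ runs through the prime divisors of $M$. If $x$ is the tuple of affine coordinates of the embedding defined by $H$, then
\begin{equation}\label{eq:deg_height}
  \deg(g^k)=h(\gamma^kx)\;.
\end{equation}
The valuations $\ord_D$, with these weights, satisfy the product formula. So $h$ extends to $\ov F$, and Weil's theory attaches to every line bundle $\cL$ on a projective variety over $\ov F$ a height $h_\cL$, which is additive in $\cL$ and functorial up to bounded functions. We use the following standard facts, see \cite{BG,Lang}.

\begin{enumerate}
  \item[(H1)] If $v$ is a fixed tuple of rational functions with coefficients in $\ov F$, then $h(v(u))\leqs C(h(u)+1)$ for all $u$ at which the denominators do not vanish.
  \item[(H2)] For $u,v\in\ov F$, both $h(uv)$ and $h(u+v)$ are at most $h(u)+h(v)$. Moreover $h(u^k)=|k|\,h(u)$ for $u\neq0$, and $h(u)=0$ if and only if $u\in\kk$.
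  \item[(H3)] On an abelian variety $J$, every line bundle $\cD$ has a N\'eron--Tate height $\hat h_\cD=h_\cD+O(1)$. It is additive when $\cD\in\Pic^0(J)$. It is a non-negative quadratic form when $\cD$ is symmetric and ample.
  \item[(H4)] Suppose that $J$ is defined over $F$ and receives no non-zero homomorphism from a constant abelian variety, that is, from one defined over $\kk$. If $\cD$ is symmetric and ample, then $\hat h_\cD$ is positive on the non-torsion points of $J(F)$. This is the height form of the Lang--N\'eron theorem, see \cite[Ch.~6]{Lang} and \cite{Conrad}.
\end{enumerate}
Facts (H1) and (H3) also hold for the usual logarithmic height on $\ov\bbQ$.

The ring $R:=\ov K\otimes_KF$ is the function field of $Y_{\ov K}$. We embed it in $\ov F$ over $F$, and we extend $\gamma^N$ to a $\ov K$-automorphism of $R$.

\begin{lemma}\label{lma:compare}
  Let $u$ be a finite tuple which generates the field $R$ over $\ov K$. For $0\leqs j<N$,
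  $$
    \deg(g^{Nk+j})\asymp h(\gamma^{Nk}u)+1\;.
  $$
\end{lemma}
\begin{proof}
Since $g$ is birational, $\gamma^jx$ also generates $R$ over $\ov K$. Each of the tuples $u$ and $\gamma^jx$ is thus a rational function of the other, with coefficients in $\ov K$. Applying $\gamma^{Nk}$ does not change these coefficients, and the denominators remain non-zero. The result follows from (H1), \eqref{eq:deg_height} and $\deg(g^{Nk+j})\geqs1$.
\end{proof}

\subsection{Heights along a translation}

Over an algebraically closed field of characteristic zero, a connected commutative algebraic group $G$ is an extension of an abelian variety $J$ by a group $G_{\rm aff}\simeq\bbG_m^l\times\bbG_a^{l'}$. Following Serre \cite{Serre}, we compactify each factor to $\bbP^1$ and form the associated bundle
$$
  p:\ov G:=G\times^{G_{\rm aff}}(\bbP^1)^{l+l'}\to J\;.
$$
The variety $\ov G$ is smooth and projective, and the translations of $G$ extend to an action of $G$ on $\ov G$. The bundle is Zariski locally trivial, so $\ov G$ is birational to $J\times\bbP^{l+l'}$ over $J$, and $p^*:\Pic^0(J)\to\Pic^0(\ov G)$ is an isomorphism. The following lemma is a form of the quadratic estimate for heights which goes back to N\'eron and Serre.

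\begin{lemma}\label{lma:quadratic}
  Let $G$ be a connected commutative algebraic group over $\ov F$ or over $\ov\bbQ$, and let $\cL$ be an ample line bundle on $\ov G$. For $y,\sigma\in G$ there is a $\beta\geqs0$ such that
  $$
    h_\cL(y+k\sigma)=\beta k^2+O(k)\qquad(k\geqs1)\;.
  $$
\end{lemma}
\begin{proof}
Let $\tau$ be the automorphism of $\ov G$ defined by $\sigma$. Since $G$ is connected, $\tau^*\cL\otimes\cL^{-1}$ is algebraically trivial. It is therefore of the form $p^*\cD$ with $\cD\in\Pic^0(J)$, and
$$
  h_\cL(z+\sigma)-h_\cL(z)=\hat h_\cD(p(z))+O(1)
$$
uniformly in $z\in G$. For $z=y+j\sigma$, the right-hand side is $\hat h_\cD(p(y))+j\,\hat h_\cD(p(\sigma))+O(1)$, by (H3). Summing over $0\leqs j<k$ gives the formula, with $\beta=\frac12\hat h_\cD(p(\sigma))$. Since $h_\cL$ is bounded below, $\beta\geqs0$.
\end{proof}

\subsection{The three growth rates}

When $G$ is affine, a $\ov K$-point of $Y$ identifies $Y_{\ov K}$ with $\bbG_m^l\times\bbG_a^{l'}$. In the corresponding coordinates, $g^N$ takes the form
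\begin{equation}\label{eq:linear}
  z_i\mapsto\lambda_iz_i\;,\qquad w_j\mapsto w_j+\mu_j\;,
\end{equation}
where $\lambda_i,\mu_j\in\ov K$ are algebraic functions of the invariants. We call the $\lambda_i$ the \textbf{multipliers} of $g^N$.

\begin{thm}\label{thm:growth}
  Suppose that some iterate of $g$ is broadly integrable.
  \begin{enumerate}
    \item[(1)] Either $\deg(g^k)\asymp k^2$ or $\deg(g^k)=O(k)$;
    \item[(2)] If $G$ is affine, then $\deg(g^k)$ is bounded when all multipliers are constant, and $\deg(g^k)\asymp k$ otherwise;
    \item[(3)] If $G$ is not affine and every rational map from $M$ to an abelian variety is constant, then $\deg(g^k)\asymp k^2$.
  \end{enumerate}
\end{thm}
\begin{proof}
(1) Identify $Y_{\ov K}$ with $G_{\ov K}$, so that $R=\ov K(G)$. The inclusion $R\subset\ov F$ defines a point $y\in G(\ov F)$. Let $u$ be the affine coordinates of an embedding of $\ov G$ by a very ample line bundle $\cL$. Then $u(y+k\sigma)=\gamma^{Nk}u$, so we may take $h_\cL(y+k\sigma)=h(\gamma^{Nk}u)$. By Lemma \ref{lma:compare},
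\begin{equation}\label{eq:deg_group}
  \deg(g^{Nk+j})\asymp h_\cL(y+k\sigma)+1\qquad(0\leqs j<N)\;.
\end{equation}
The two alternatives correspond to $\beta>0$ and $\beta=0$ in Lemma \ref{lma:quadratic}.

(2) We apply Lemma \ref{lma:compare} to the coordinates $(z,w)$ of \eqref{eq:linear}. The height of a tuple lies between the maximum and the sum of the heights of its entries. Since $k\in\kk$, (H2) gives
$$
  h(\lambda_i^kz_i)=k\,h(\lambda_i)+O(1)\;,\qquad h(w_j+k\mu_j)\leqs h(w_j)+h(\mu_j)\;.
$$
The claim follows, because $h(\lambda_i)=0$ exactly when $\lambda_i$ is constant.

(3) The quotient $J=G/G_{\rm aff}$ is a non-zero abelian variety over $K$. The point $p(\sigma)\in J(K)$ is not torsion, since its multiples are dense. We first show that $J_F$ satisfies the hypothesis of (H4).

Let $t_1,\dots,t_m$ be a Galois orbit of $\ov K$-points of the $J$-torsor $Y/G_{\rm aff}$. The map $t\mapsto\sum_i(t-t_i)$ is defined over $K$ and yields a surjective $K$-morphism $\psi:Y\to J$. Suppose that $J_F$ receives a non-zero homomorphism from a constant abelian variety. Dualizing and composing with a polarization, we obtain a non-zero homomorphism $\chi:J_F\to(J_1)_F$, where $J_1$ is an abelian variety over $\kk$. By Chow's theorem \cite{Conrad}, homomorphisms between abelian varieties over $K$ do not change under a regular field extension. So $\chi$ is defined over $K$. Then $\chi\circ\psi$ is a non-constant $K$-morphism $Y\to(J_1)_K$. It defines a non-constant rational map $M\rat J_1$, contrary to our assumption.

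Let $\cM$ be a symmetric ample line bundle on $J$. By (H4), $\hat h_\cM(p(\sigma))>0$, and by (H3),
$$
  h_\cM(p(y+k\sigma))=k^2\,\hat h_\cM(p(\sigma))+O(k)\;.
$$
For large $C$ the bundle $\cL^{\otimes C}\otimes p^*\cM^{-1}$ is ample, so that $h_\cM\circ p\leqs C\,h_\cL+O(1)$. Hence $\beta>0$, and \eqref{eq:deg_group} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An NCI map is broadly integrable by Proposition \ref{prp:action}, and birational by Theorem \ref{thm:angle}. The estimates are those of Theorem \ref{thm:growth}.
\end{proof}

\begin{remark}
The dynamical degrees of a rational map satisfy $1\leqs d_q\leqs d_1^{\,q}$, and $\log d_1$ is the algebraic entropy. For an NCI map they are thus all equal to $1$. By the upper bound of Dinh--Sibony \cite{DS}, its topological entropy on $M(\bbC)$ vanishes as well.
\end{remark}

\subsection{Heights of orbits}

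Halburd \cite{Halburd} proposed to test integrability by checking that the logarithmic heights of the points of an orbit grow polynomially. This condition is also necessary, away from a proper closed subset.

\begin{thm}\label{thm:arith}
  Let $g$ be an NCI map, or a broadly integrable map, over $\kk=\ov\bbQ$. There is a dense Zariski open subset $U\subset M$ with the following property. If $x\in U(\ov\bbQ)$ has a well-defined forward orbit contained in $U$, then the logarithmic height of $g^k(x)$ is $O(k^2)$.
\end{thm}
\begin{proof}
After shrinking $B$, the group $G$ extends to a smooth commutative group scheme over $B$ with connected fibers, $Y$ extends to a torsor $\mathcal Y\to B$, and $\sigma$ extends to a section. The birational map $M\rat\mathcal Y$ restricts to an open embedding $\iota$ of a dense open subset $U$. For $x$ as in the statement, with image $b\in B$, we have
$$
  \iota(g^{Nk}(x))=\iota(x)+k\sigma(b)
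$$
in the fiber $\mathcal Y_b\simeq G_b$. By Lemma \ref{lma:quadratic}, these points have height $O(k^2)$ in $\ov{G_b}$. The morphism $\iota^{-1}$ is given on $\iota(U)\cap\mathcal Y_b$ by finitely many rational formulas, and so is $g$ on its domain. By (H1), the heights of $g^{Nk}(x)$, and then of $g^{Nk+j}(x)$ for $0\leqs j<N$, are $O(k^2)$.
\end{proof}

\section{Examples}\label{sec:examples}

We work over $\bbC$ and write the maps in affine coordinates.

\subsection{The three rates occur}\label{par:rates}

The map $(x,y)\mapsto(x,y+x)$ preserves the bracket $\pb{x,y}=1$, and $(x,y)\mapsto(x,xy)$ preserves $\pb{x,y}=xy$. Both have the invariant $x$. For the first one $G=\bbG_a$ and the degrees are bounded. For the second one $G=\bbG_m$, the multiplier is $x$, and the $k$-th iterate has degree $k+1$.

The McMillan map
$$
  (x,y)\mapsto\left(y,\,-x+\frac{3y}{1+y^2}\right)
$$
preserves $\pb{x,y}=1$ and the function $I:=x^2y^2+x^2+y^2-3xy$, whose general level curves have genus one. It has infinite order, since the origin is a hyperbolic fixed point. So $G$ is an elliptic curve and the growth is quadratic. Products with the identity map give each of the three rates in every dimension $n\geqs2$.

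\subsection{Level sets which are not groups}\label{par:not_groups}

Take the product of the McMillan map with the identity of a second symplectic plane, with coordinates $(x',y')$. It is Liouville integrable, with invariants $I$ and $y'^2-x'^5$. A general level set is the product of a curve of genus one and a curve of genus two, so it is not birational to an algebraic group. The group of Theorem \ref{thm:angle} appears only when all invariants, here $I,x',y'$, are used. The resulting system is non-commutative, although the one we started from was not.

\subsection{An action bundle without algebraic action variables}\label{par:transcendental}

On $(\bbC^*)^4$, with coordinates $(z_1,z_2,z_3,w)$, consider the symplectic Poisson structure whose non-zero brackets are
$$
  \pb{z_1,z_3}=\sqrt2\,z_1z_3\;,\qquad\pb{z_2,z_3}=-z_2z_3\;,\qquad\pb{z_1,w}=z_1w\;.
$$
The map which multiplies $w$ by $2$ is Poisson, and $K_0=\bbC(z_1,z_2,z_3)$. The form
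$$
  e:=\frac{\diff z_1}{z_1}+\sqrt2\,\frac{\diff z_2}{z_2}
$$
spans $\Ker\pi^\sharp$, and $X_e=w\,\partial/\partial w$. Hence this is an NCI map. The local Casimirs of $\pi$ are the functions of $z_1z_2^{\sqrt2}$, and no non-constant one is algebraic. So the action vector field is rational, although no non-zero multiple of it is the Hamiltonian vector field of a rational invariant.

\subsection{The hypotheses are needed}

The product of the area-preserving H\'enon map $(x,y)\mapsto(y,y^2-x)$ with the identity of a second plane is a symplectic map of $\bbC^4$ with two independent invariants. Its $k$-th iterate has degree $2^k$. Here the level sets are symplectic instead of isotropic.

For the bracket $\pb{x,y}=y$, the map $(x,y)\mapsto(x,y^2)$ has an invariant with Lagrangian level sets, and again the degrees are $2^k$. This map preserves the Poisson structure only up to a factor $2$.

\subsection{Zero entropy without integrability}

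The converse of Theorem \ref{thm:main} is false. The monomial map
$$
  g(x_1,x_2,x_3,x_4)=(x_1,\;x_1x_2,\;x_2x_3,\;x_3x_4)
$$
preserves the symplectic Poisson structure whose non-zero brackets are
$$
  \pb{x_2,x_3}=x_2x_3\;,\qquad\pb{x_1,x_4}=-x_1x_4\;,\qquad\pb{x_2,x_4}=-x_2x_4\;.
$$
The last component of $g^k$ is $x_1^{\binom k3}x_2^{\binom k2}x_3^kx_4$, so $\deg(g^k)\asymp k^3$ and the algebraic entropy is zero. By Theorem \ref{thm:growth}, no iterate of $g$ is broadly integrable. In particular, there is no rational Poisson structure for which $g$ is Liouville integrable or is an NCI map. The same conclusion holds for every rational map whose degrees grow faster than quadratically.

\end{document}
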